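\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Link}{Link}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\newcommand{\St}{\mathrm{St}}
\newcommand{\DD}{\mathcal D}
\newcommand{\FF}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\TT}{\mathcal T}
\newcommand{\XX}{\mathcal X}
\newcommand{\ot}{\otimes}

\begin{document}

\title{The optimal connectivity of the $r$-tupling of a simplicial complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $q$ be the least prime power congruent to $1$ modulo $r$. We show that the $r$-tupling of a weakly Cohen-Macaulay complex of dimension $n$ is weakly Cohen-Macaulay of dimension $\frac{q-1}{qr}n-O(1)$. This is optimal up to the additive constant, and the simplex is the worst case for every $n$.
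\end{abstract}

\maketitle

\section{Introduction}

Fix $r\ge2$. The \emph{$r$-tupling} $D^r(X)$ of a simplicial complex $X$, introduced by Lesh, Schreiner and Wahl \cite{LSW}, has one vertex for each $r$-element simplex of $X$. A set of these spans a simplex when they are pairwise disjoint and their union is a simplex of $X$.

A complex is \emph{weakly Cohen-Macaulay} (wCM) of dimension $n$ when, for each $p\ge-1$, all links of $p$-simplices are $(n-p-2)$-connected. By \cite[Thm~1]{LSW}, this property of $X$ makes $D^r(X)$ wCM of dimension $\lfloor\frac{n+1-r}{r+1}\rfloor$. Let $\nu_r(n)$ be the largest $d$ for which $D^r(\Delta^n)$ is wCM of dimension $d$. We prove the following.

\begin{Th}\label{main}
Let $q=rj+1$ be the least prime power greater than $1$ that is congruent to $1$ modulo $r$.
\begin{enumerate}
\item If $X$ is wCM of dimension $n$, then $D^r(X)$ is wCM of dimension $\nu_r(n)$.
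\item There is a constant $C_r$ such that, for all $n\ge0$,
\[\tfrac jq(n+1)-C_r\ \le\ \nu_r(n)\ <\ \tfrac jq(n+1).\]
\item If $q$ is prime, or more generally a power of a prime $\ell\ge j+2$, there is an integer $c_r$ such that $\nu_r(n)=\big\lfloor\frac{jn-c_r}{q}\big\rfloor$ for all large $n$.
\end{enumerate}
\end{Th}

The optimal slope is thus $\frac jq=\frac{q-1}{qr}$. It exceeds $\frac1{r+1}$ exactly when $r+1$ is not a prime power. For $r=5,9,13,17$ it equals $\frac2{11},\frac2{19},\frac2{27},\frac6{103}$. Our argument does not compute $C_r$ or $c_r$, and we do not know whether (3) holds for all $r$.

The complex $M_N=D^r(\Delta^{N-1})$ is the matching complex of the complete $r$-hypergraph on $N$ points. Its connectivity was bounded in \cite{BLVZ} and then by Athanasiadis \cite{Ath}, whose bound is the one extended in \cite{LSW}. For $r=2$ that bound is sharp because of $3$-torsion \cite{Bouc,SW}, and Jonsson \cite{Jon} found torsion at further primes. As noted in \cite{LSW}, the method used there does not transfer a better bound from the simplex to other complexes. Part (1) does this for every bound.

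Parts (2) and (3) are proved one prime at a time. For a prime $\ell$, put
\[e_\ell(N)=\max\{N'-rp\ :\ N'\le N,\ \tilde H_{p-1}(M_{N'};\mathbb F_\ell)\ne0\}.\]
This is the largest number of points left unmatched by a non-zero homology class on at most $N$ points.

\begin{Th}\label{modl}
If $\ell$ divides $r$, then $e_\ell(N)=o(N)$. Otherwise, let $q_\ell=rj_\ell+1>1$ be the least power of $\ell$ congruent to $1$ modulo $r$. Then
\[N/q_\ell\ \le\ e_\ell(N)\ \le\ N/q_\ell+O(1).\]
If moreover $\ell\ge j_\ell+2$, there is an integer $c$ with $e_\ell(N)=\lfloor (N+rc)/q_\ell\rfloor$ for all large $N$.
\end{Th}

The proof builds on several known ideas. The link between matching complexes and representations of $\GL_n$ is developed in \cite{KRW}. The splitting property of Steinberg modules comes from the construction of the higher Verlinde categories \cite{BEO}; see \cite{CF} for their relation to unipotent subgroups of $\SL_2$. The way we shrink a unipotent group follows \cite{QV} and \cite{SFB}, and our penalized maxima are a form of Ekeland's principle \cite{Eke}.

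\subsection*{Consequence for homological stability}
Tupling describes what happens to a destabilization complex when one stabilizes $r$ steps at a time. If the original complexes have connectivity of slope $\frac1k$, the slope obtained in \cite{LSW} for the new ones is $\frac r{(r+1)k}$. Proposition~\ref{stab} replaces it by $\frac{q-1}{qk}$, which for the symmetric groups is best possible for every $r$.

\subsection*{Organization of the paper:}
Section~\ref{s:match} proves Theorem~\ref{main}(1) and reduces the rest to Theorem~\ref{modl}. The lower bound in Theorem~\ref{modl} is proved in Section~\ref{s:st}, and its other assertions in Sections~\ref{s:sl2} and~\ref{s:van}. Section~\ref{s:stab} treats destabilization complexes.

\section{Tupling and matching complexes}\label{s:match}

A simplex of $M_N$ is a \emph{matching}, that is, a set of disjoint $r$-subsets (\emph{blocks}) of $[N]$. The link of a matching with $i$ blocks is $M_{N-ri}$. Every complex is wCM of every negative dimension.

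\begin{lemma}\label{mono}
Suppose $M_N$ is wCM of dimension $d$. Then $M_{N'}$ is wCM of dimension $d$ if $N'\ge N$, and of dimension $d-\lceil (N-N')/r\rceil$ if $0\le N'\le N$.
\end{lemma}

\begin{proof}
For the first claim, take $N'=N+1$ and induct on $d\ge0$. The link $M_{N-r}$ is wCM of dimension $d-1$, hence so is $M_{N+1-r}$, the link of a vertex of $M_{N+1}$. The blocks containing $N+1$ are pairwise non-adjacent. So $M_{N+1}$ is obtained from $M_N$ by coning off $(d-2)$-connected subcomplexes, and is $(d-1)$-connected. The second claim is the first applied to a link.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(1)]
Let $d=\nu_r(n)$, which we may assume non-negative. Write $\delta(\tau)$ for the union of the blocks of a simplex $\tau$ of $D^r(X)$. If $\tau$ has $i\le d$ blocks, its link is $D^r(\Link_X\delta(\tau))$, where $\Link_X\delta(\tau)$ is wCM of dimension $n-ri$. Since $\nu_r(n-ri)\ge d-i$, it suffices to show that $D^r(X)$ is $(d-1)$-connected. As $r(d+1)\le n+1$, we may replace $X$ by its $n$-skeleton.

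We argue as for Quillen's fiber theorem \cite{Qui}. Form a poset from the non-empty simplices $\tau$ of $D^r(X)$ and all simplices $\sigma$ of $X$, the empty one included. Both parts are ordered by inclusion, and $\tau<\sigma$ when $\delta(\tau)\subseteq\sigma$. The map $\delta$ deforms this poset onto its second part, which has a least element, so the poset is contractible.

Build it from $D^r(X)$ by adding the $\sigma$ in order of decreasing size. If $\sigma$ has $m$ vertices, this cones off a copy of $M_m*\Link_X\sigma$. The first factor is $(d-n+m-2)$-connected by Lemma~\ref{mono}, and the second is $(n-m-1)$-connected. The join is therefore $(d-1)$-connected. Hence $D^r(X)$ has a $d$-connected map to a contractible space.
\end{proof}

Let $K_N$ be the augmented chain complex of $M_N$ over a field of characteristic $\ell$, with a matching of $p$ blocks in degree $p$. Define $O_N$ in the same way using sequences of disjoint blocks, and $W_N$ using sequences of disjoint ordered blocks.

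\begin{lemma}\label{subadd}
We have $e_\ell(N+N')\le e_\ell(N)+e_\ell(N')$. The function $e_\ell$ does not change if it is defined using $O_N$ or $W_N$ in place of $K_N$.
\end{lemma}

\begin{proof}
Filter $K_{N+N'}$ by the number of blocks meeting both $[N]$ and its complement. The quotients are sums of complexes $K_a\ot K_{a'}[i]$ with $a\le N$, $a'\le N'$ and $a+a'+ri=N+N'$. This gives the inequality.

Ordering the points and the blocks makes $K_N$ a retract of $O_N$, and $O_N$ a retract of $W_N$. By concatenation, it also makes $W_N$ a retract of the complex spanned by disjoint pairs (sequence of ordered blocks, matching). Filtered by the length $i$ of the sequence, this last complex has quotients that are sums of copies of $K_{N-ri}[i]$. The second claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(2) and (3), assuming Theorem~\ref{modl}]
Put $e(N)=\max_\ell e_\ell(N)$. Choose a prime $\ell_0$ dividing $r$, and $N_1\ge1$ with $e_{\ell_0}(N_1)\le N_1/(q+1)$. All but finitely many primes $\ell$ give the rational Betti numbers of $M_0,\dots,M_{N_1}$. For these, $e_\ell(N_1)\le e_{\ell_0}(N_1)$, so $e_\ell(N)\le N/(q+1)+N_1$ by Lemma~\ref{subadd}. Applying Theorem~\ref{modl} to the remaining primes, we see that $e(N)=e_\ell(N)$ for large $N$, where $\ell$ is the prime dividing $q$.

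Suppose $M_N$ is wCM of dimension $d$. If $H_p(K_{N'})\ne0$ with $N'\le N$, then $p\ge d+1-\lceil(N-N')/r\rceil$ by Lemma~\ref{mono}. Thus
\begin{equation}\label{crit} rd<N-e(N).\end{equation}
Since $e(N)\ge N/q$, this gives the upper bound in (2).

Conversely, assume \eqref{crit} and $e(N)\ge r+1$. For $0\le i\le d$, the reduced homology of $M_{N-ri}$ vanishes below degree $d-i$ at every prime, hence integrally. If $d-i\ge2$, then $N-ri\ge3r+2$, so $M_{N-ri}$ is simply connected by \cite[Thm~1.2]{Ath}. Thus $M_N$ is wCM of dimension $d$.

For large $N$, therefore, $\nu_r(N-1)$ is the largest $d$ satisfying \eqref{crit}. This proves (2). When $e(N)=\lfloor(N+rc)/q\rfloor$, condition \eqref{crit} reads $qd<jN-c$, which proves (3).
\end{proof}

\section{Deducing non-vanishing from Steinberg modules}\label{s:st}

From now on $k$ is algebraically closed of characteristic $\ell$. If $\ell\nmid r$, we write $q=q_\ell$ and $j=j_\ell$ until the end of Section~\ref{s:van}. Standard facts on representations are taken from \cite[II.3, II.4, II.E]{Jan}.

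Let $\DD(H)$ be the bounded derived category of finite-dimensional modules over a group scheme $H$. A \emph{functor on $H$} will mean a $k$-linear homological functor $h$ from $\DD(H)$ to vector spaces. It \emph{kills} a morphism or object $g$ if $h(g\ot Y)=0$ for all $Y$. We write $Y(\mu)$ for the twist of $Y$ by a character $\mu$. Two constructions will recur.

First, for a map of modules $g:R\to k$, let $\TT(g)$ be the complex with $R^{\ot p}$ in degree $p\ge0$, whose differential is the alternating sum of the applications of $g$ to one factor. Concatenation is a null-homotopy of the map
\begin{equation}\label{null} g\ot1:\ R\ot\TT(g)_{\le d}\longrightarrow\TT(g)_{\le d+1}.\end{equation}

Second, let $H=S\ltimes U$ with $S$ a torus and $U$ unipotent. An \emph{additive function} is a non-zero homomorphism $t:U\to\mathbb G_a$ that is a weight vector in $k[U]$, of weight $\alpha$ say. Let $A_t$ be the module spanned by $1,t,\dots,t^{\ell-1}$. The exact sequence
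\begin{equation}\label{yt} 0\to k\to A_t\xrightarrow{d/dt}A_t(\alpha)\to k(\ell\alpha)\to0\end{equation}
defines a morphism $y_t:k(\ell\alpha)[-2]\to k$. If $h$ kills $A_t$, then every $h(y_t\ot Y)$ is an isomorphism.

For $Q=\ell^a$ with $a\ge1$, let $H_Q=\mathbb G_m\ltimes\operatorname{Spec}k[t]/(t^Q)$, a subgroup of the Borel subgroup of $\SL_2$, with $t$ of weight $2$. We view the $m$-th symmetric power $\nabla(m)$ of the standard module $E$ as the polynomials of degree at most $m$, with $t^i$ of weight $2i-m$. The top coefficient is a map $\nabla(m)\to k(m)$. The simple socle $L(m)$ is spanned by those $t^i$ for which each base-$\ell$ digit of $i$ is at most that of $m$. The Steinberg module $\St_Q=\nabla(Q-1)$ is self-dual and projective over $H_Q$. Up to a twist, it is the tensor product of the $A_{t^{\ell^b}}$ for $0\le b<a$.

The next result is the source of the arithmetic in Theorem~\ref{main}.

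\begin{proposition}\label{sl2}
Let $V$ be an $\SL_2$-module with weights less than $Q=\ell^a$. Let $V\to\nabla(m)$ be a non-zero map and $v:V\to k(m)$ its top coefficient. Suppose that $\rho\ge1$ satisfies
\begin{equation}\label{digits}\rho\lfloor m/\ell^b\rfloor\le\ell^{a-b}-2\qquad\text{for }0\le b<a.\end{equation}
Then a functor $h$ on $H_Q$ that kills $v^{\ot\rho}$ and $\St_Q$ also kills $\St_{Q/\ell}$.
\end{proposition}

\begin{proof}
We first recall the splitting property from \cite{BEO}. The module $\St_{Q/\ell}\ot L(i)$ is tilting for $i<Q$. This is clear for $a=1$. It follows in general by induction from Steinberg's tensor product theorem, because $\St_\ell\ot\nabla(i)^{(1)}\cong\nabla(\ell i+\ell-1)$ makes $\St_\ell\ot T^{(1)}$ tilting whenever $T$ is. Tilting modules have no extensions between them. So tensoring with $\St_{Q/\ell}$ splits every surjection of $\SL_2$-modules with weights less than $Q$.

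Put $h'=h(\St_{Q/\ell}\ot-)$. By the splitting, we may replace $V$ by its image in $\nabla(m)$, and then restrict to $L(m)$. Thus $h'$ kills $L(m)^{\ot\rho}\to k(\rho m)$.

Let $i=Q-2-\rho m\ge0$. We claim that the multiplication
\[\nabla(i)\ot L(m)^{\ot\rho}\to\nabla(Q-2)\]
is onto. If $m$ has digits $m_b$, the exponents in the image are the sums $i'+\sum c_b\ell^b$ with $0\le i'\le i$ and $0\le c_b\le\rho m_b$. By \eqref{digits}, for $b<a$,
\[i_b:=i+\rho\sum_{b'<b}m_{b'}\ell^{b'}=Q-2-\rho\ell^b\lfloor m/\ell^b\rfloor\ \ge\ 2\ell^b-2\ \ge\ \ell^b-1.\]
So, by induction on $b$, the sums using only the digits below $b$ fill the interval $[0,i_b]$. As $i_a=Q-2$, the claim holds.

By the splitting again, $h'$ kills $\nabla(Q-2)\to k(Q-2)$. Pushing out the extension
\[0\to\nabla(Q-2)(-1)\to\St_Q\to k(Q-1)\to0\]
along this map gives a twist of $0\to k(-1)\xrightarrow{\iota}E\to k(1)\to0$. So $h'$ kills the connecting morphism of the latter, and $h'(\iota\ot Y)$ is injective for all $Y$. The same then holds for $\iota^{\ot(Q-1)}$. But this map factors through the symmetric tensors in $E^{\ot(Q-1)}$, which form a copy of $\St_Q$. Hence $h'=0$.
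\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{modl}]
Suppose $e_\ell(N)<N/q$ for some $N$. By Lemma~\ref{subadd}, there are then $C$ and $s\in(j/q,1]$ such that
\begin{equation}\label{toogood}H_p(W_N)=0\qquad\text{whenever }p<sN-C.\end{equation}

We work over $H_q$. Let $\hat C(Y)$ be the homologically graded complex of maps from a fixed complete resolution of $k$ to $\St_{q/\ell}(q/\ell-1)\ot Y$. It computes Tate cohomology, and is acyclic when $Y$ is projective. We have $H_0\hat C(k)\neq0$, because the constant polynomial is invariant and $\St_{q/\ell}$ has no projective summand.

Let $R=E^{\ot j}(-j)$, with top coefficient $g:R\to k$. Using $g$, the complexes $\mathcal M(I)=\hat C(R^{\ot I})$ form a contravariant functor on the category FI of finite sets and injections. We claim that there is $C'$ with
\begin{equation}\label{pure}H_d\,\mathcal M([m])=0\qquad\text{whenever }d<-jm/q-C'.\end{equation}
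Indeed, $E^{\ot jm}$ is a sum of indecomposable tilting modules $T$. Those of highest weight at least $q-1$ are summands of modules $\St_q\ot E^{\ot i}$, so are projective. For each of the finitely many others, $H_d\hat C(T(u))$ is non-zero for only finitely many $u$ when $d$ is fixed. It is also invariant under $(u,d)\mapsto(u+2q,d+2)$, by \eqref{yt} for $t^{q/\ell}$. This gives \eqref{pure}.

For a bounded below complex $Z$ of FI-modules, put $\Phi(Z)=Z\ot^{\mathbb L}_{\mathrm{FI}}\mathcal M$. The representable module $P_m$ has $\Phi(P_m)=\mathcal M([m])$. For an FI-module $Z$, let $W^\rho(Z)$ be the complex with
\[W^\rho(Z)_p(I)=\bigoplus_{\phi:[\rho p]\hookrightarrow I}Z(I\setminus\operatorname{im}\phi),\]
whose differential is the alternating sum of the deletions of one of the $p$ consecutive blocks. This is exact in $Z$, and $W^\rho(P_m)_p=P_{m+\rho p}$. Hence
\[H_*\Phi W^\rho(P_m)=\operatorname{colim}_d H_*\hat C\big(R^{\ot m}\ot\TT(g^{\ot\rho})_{\le d}\big).\]

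Take $\rho=r$. The complex $W=W^r(P_0)$ has values $W_N$. As $rj=q-1$, the map $g^{\ot r}$ factors through a map $g':\St_q(1-q)\to k$. The terms of $\TT(g')$ in positive degrees are projective, so the map $\TT(g^{\ot r})\to\TT(g')$ shows that $H_0\hat C(k)$ is a retract of $H_0\Phi(W)$. Thus $H_0\Phi(W)\ne0$.

Take $\rho=1$. The functor $Y\mapsto\operatorname{colim}_d\hat H^0(H_q,Y\ot\TT(g)_{\le d})$ kills $\St_q$, and it kills $g$ by \eqref{null}. Since $j<q/2$, condition \eqref{digits} holds for $m=j$. By Proposition~\ref{sl2}, every $\Phi W^1(P_m)$ is acyclic. Taking projective resolutions, so is every $\Phi W^1(Z)$.

If $Z$ is $k$ concentrated on the empty set, then $W^1(Z)=\bigoplus_p k\Sigma_p[p]$, with $k\Sigma_p$ concentrated in cardinality $p$. By taking free resolutions over $\Sigma_p$, we conclude that $\Phi$ vanishes on all modules concentrated in one cardinality. So $\Phi(W)\simeq\Phi(W')$, where $W'\subset W$ is the part in cardinalities at least $N_0$, for any $N_0$.

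Finally, filter $\mathcal M$ by cardinality. The quotients of $\Phi(W')$ are $F_m\ot^{\mathbb L}_{\Sigma_m}\mathcal M([m])$, where $F_m$ computes the FI-homology of $W'$ at $[m]$. By \cite{GL} we can take for $F_m$ the Koszul complex, which is filtered by the $W'(I)[m-|I|]$ for $I\subseteq[m]$. It is zero for $m<N_0$, and has no homology below degree $sm-C$ by \eqref{toogood}. By \eqref{pure}, $\Phi(W')$ has no homology below degree $(s-j/q)N_0-C-C'$. For large $N_0$ this contradicts $H_0\Phi(W)\ne0$.
\end{proof}

\section{Passing from $\GL_n$ to $\SL_2$}\label{s:sl2}

Let $V=k^n$ and $G=\GL(V)$. Let $\mathbb T$ be the diagonal torus, with weights $\epsilon_1,\dots,\epsilon_n$ on $V$. Let $B$ be the Borel subgroup preserving the quotients $V\to V_\kappa$ onto the first $\kappa$ coordinates, and put $\omega_\kappa=\epsilon_1+\dots+\epsilon_\kappa$. The quotient $v:V\to V_1$ induces a map
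\[f:S^rV(-r\epsilon_1)\to k.\]
A finite-dimensional $G$-module is \emph{good} if it is filtered by the modules $\nabla(\lambda)=\ind_B^G\lambda$. Good modules are closed under tensor products and have no higher cohomology. Every finite-dimensional module has a finite coresolution by them.

Fix a homomorphism $\chi:\mathbb Z^n\to\mathbb R$, and let $\mathbb T_\chi\subseteq\mathbb T$ be the torus with character group $\mathbb Z^n/\ker\chi$. We consider subgroup schemes $H=S\ltimes U$ of $B$, with $U$ unipotent and $S$ equal to $\mathbb T$ or $\mathbb T_\chi$.

\begin{definition}
A \emph{cell} of degree $d+\chi(\mu)$ is an object $T(\mu)[d]$ with $T$ good. For a family $\FF$ of functors on $H$, and $Y\in\DD(H)$, put
\[\hgt_\FF(Y)=\sup\{\deg c\ :\ c\text{ is a cell and }h(Y\ot c)\ne0\text{ for some }h\in\FF\}.\]
The family is \emph{bounded} if $\hgt_\FF(k)$ is a real number. It \emph{kills} $g$ if all its members do. A \emph{specialization} of $\FF$ is a bounded family $\FF'$ on a subgroup of $H$, possibly over a larger algebraically closed field, that kills everything $\FF$ kills and satisfies $\hgt_{\FF'}\le\hgt_\FF+C$ on $\DD(H)$ for some constant $C$.
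\end{definition}

Characters generate $\DD(H)$, so $\hgt_\FF(k)=-\infty$ only when all members of $\FF$ are zero. By \eqref{yt}, for an additive function $t$ of weight $\alpha$,
\begin{equation}\label{weight}\text{if a bounded family kills $A_t$, then }\ell\chi(\alpha)=2.\end{equation}

\begin{lemma}\label{shrink}
Let $\FF$ be a bounded family on $H=S\ltimes U$.
\begin{enumerate}
\item It specializes to $\mathbb T_\chi\ltimes U$, and to any algebraically closed extension of $k$.
\item If $t$ is additive, $t^\ell=0$, and $\FF$ does not kill $A_t$, it specializes to $S\ltimes\ker t$.
\item If $S=\mathbb T$ and $t$ is additive and not nilpotent, of weight $\alpha$ with $\chi(\alpha)\ge2$ or $\chi(\alpha)\le0$, it specializes to $S\ltimes\ker t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Extend each functor to bounded complexes of arbitrary rational modules, by taking the colimit over finite-dimensional subcomplexes. The extension is homological. It vanishes on acyclic complexes because, among complexes of fixed amplitude, a long composite of maps that are zero on homology is zero in $\DD(H)$.

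For a field extension $k'$, compose each $h$ with restriction of scalars, so that $h'(Y\ot k')=h(Y)\ot k'$. For the subgroups $H'$ in the statement, $H/H'$ is affine and induction is exact. Except when $\chi(\alpha)\le0$ in (3), we put $h'=h\circ\ind_{H'}^H$. By the tensor identity, $h'$ kills what $h$ kills, and $h'(Y)=h(Y\ot k[H/H'])$ for $Y\in\DD(H)$. In (1), $k[H/H']$ is a direct sum of characters of degree $0$. In (2), it is $A_t$. These cases follow.

In (3), $k[H/H']=k[t]$ is the union of the modules $k[t]_{\le m}$, which have weights $0,\alpha,\dots,m\alpha$. Choose $h\in\FF$ and a cell $c$ with $h(c)\ne0$ and $\deg c>\hgt_\FF(k)-1$. If $\chi(\alpha)\ge2$, then $\hgt_{\FF'}\le\hgt_\FF$. Also $h$ vanishes on $c\ot(k[t]_{\le m}/k)[-1]$, so $h(c)$ injects into $h'(c)$.

If $\chi(\alpha)\le0$, we dualize. Put $h^\dagger(Y)=h(Y^*)^*$ and $h'=(h^\dagger\circ\ind_{H'}^H)^\dagger$. This again kills what $h$ kills, and for $Y\in\DD(H)$,
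\[h'(Y)=\big(\operatorname{colim}_m h(Y\ot k[t]_{\le m}^*)^*\big)^*.\]
The weights $-i\alpha$ have non-negative degree, so $\hgt_{\FF'}\le\hgt_\FF$. As $h$ vanishes on the cells $c(-i\alpha)[1]$, each map $h(c\ot k[t]_{\le m}^*)\to h(c)$ is onto. Hence $h'(c)\ne0$.
\end{proof}

In particular, \emph{every bounded family on $\mathbb T\ltimes U$ specializes to a group with infinitesimal unipotent part}. Indeed, if $\dim U>0$, choose an off-diagonal matrix entry that is not nilpotent on $U$, as close to the diagonal as possible. Its $\ell^b$-th power is additive for large $b$, and satisfies one of the inequalities in (3). Passing to its kernel lowers $\dim U$.

\begin{lemma}\label{semistable}
Let $\FF$ be a bounded family on $H=S\ltimes U$, with $S=\mathbb T$ or $U$ infinitesimal. Let $V'$ be a quotient $H$-module of $V$, of dimension $\kappa$ and determinant $\mu$. Let
\[g_M:\nabla(M\omega_\kappa)\to k(M\mu)\]
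be evaluation at the corresponding point of the Grassmannian.
\begin{enumerate}
\item If $U$ is infinitesimal, then $g_M$ splits whenever a large enough power of $\ell$ divides $M$.
\item We have $\chi(\mu)\ge0$, and $\FF$ does not kill $g_M$ whenever a large enough power of $\ell$ divides $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a weight vector in $\nabla(\omega_\kappa)$ that does not vanish at $V'$. Its $M$-th power is fixed by a Frobenius kernel containing $U$, and gives the splitting in (1).

For (2) we may specialize so that $U$ is infinitesimal. A non-zero functor cannot kill a split surjection onto a character. Moreover $\hgt_\FF(k)-M\chi(\mu)=\hgt_\FF(k(M\mu))\le\hgt_\FF(k)$, since $k(M\mu)$ is a summand of a good module.
\end{proof}

\begin{proposition}\label{point}
Let $\FF$ be a bounded family on $B$ that kills $f$, and suppose that $s=\chi(\epsilon_1)<1/r$.
\begin{enumerate}
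\item There are a specialization to a group $H$ with infinitesimal unipotent part, a power $Q$ of $\ell$, and an $\SL_2$-module structure on $V$ with weights $Q\chi(\epsilon_i)$. Its $\SL_2$-quotients are exactly the $H$-quotients $V'$ with $\chi(\det V')=0$, and $v$ is the top coefficient of an $\SL_2$-map $V\to\nabla(Qs)$.
\item We have $\ell\nmid r$ and $s\ge j/q$. If $j<\ell$, then $n>j$.
\end{enumerate}
\end{proposition}

\begin{proof}
Among the specializations to groups $H=\mathbb T_\chi\ltimes U$ with $U$ infinitesimal, choose one for which $U$ has least order. Call it $\FF$ again, and call its field $k$. Then $U\ne1$, as otherwise $f$ would split. By Lemma~\ref{shrink}(2), $\FF$ kills $A_t$ for every additive $t$ with $t^\ell=0$. By \eqref{weight}, all these $t$ have the same weight.

Suppose that $t_1,t_2$ are linearly independent such functions. The class $y_t$ is the Bockstein of $t$ (its cup square if $\ell=2$), so $y_{t_1+ct_2}=y_{t_1}+c^\ell y_{t_2}$. Let $\theta=y_{t_2}^{-1}y_{t_1}$ act on a non-zero value $h(Y)$. By minimality, $\theta+c^\ell$ is invertible on $h(Y)\ot k'$ for every algebraically closed $k'\supseteq k$ and every $c\in k'$. Taking $k'=k$ shows that $h(Y)$ is a vector space over the rational function field $k(x)$, with $x$ acting as $\theta$. Taking $k'\supseteq k(x)$ and $c^\ell=-x$, the cokernel is $h(Y)\ot_{k(x)}k'\neq0$, a contradiction.

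Thus $\Hom(U,\mathbb G_{a(1)})$ is one-dimensional, and the class in $H^2(U,k)$ pulled back from the generator along a non-zero homomorphism is not nilpotent. By \cite[Thm~1.6]{SFB}, an infinitesimal unipotent group with these two properties is a Frobenius kernel of $\mathbb G_a$. So $k[U]=k[t]/(t^Q)$ with $Q=\ell^a$, and we can choose $t$ to be an additive function. By \eqref{weight}, its weight has degree $2/Q$.

Grade $V$ by $Q\chi$. The coaction is $\sum_{i<Q}\partial_it^i$, where $\partial_i$ lowers the grading by $2i$. Setting $\partial_i=0$ for $i\ge Q$ extends it to an action of $\mathbb G_a$. We have $\chi(\det V)=0$, as $\det^{\pm1}$ are both good. By Lemma~\ref{semistable}, every $H$-quotient of $V$ has non-negative mean weight, so every $H$-summand has mean weight zero.

Consider a non-zero summand formed by the weights in a coset $c+\mathbb Z$. After shifting by $-c$, it is a module over the Borel subgroup of $\SL_2$, and so defines an equivariant vector bundle of slope $-c$ on $\mathbb P^1$. The Harder--Narasimhan filtration is equivariant, so the inequality on quotients makes this bundle semistable. By Grothendieck's splitting theorem, $c$ is an integer and the bundle is a sum of copies of $\mathcal O(-c)$.

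It follows that all weights are integers and that $V$ defines a trivial bundle. Taking global sections makes $V$ an $\SL_2$-module. A quotient bundle of degree zero is again trivial, which gives the claim on quotients. Frobenius reciprocity gives the map to $\nabla(m)$, where $m=Qs$. This proves (1).

The weights of $V$ are less than $Q$, because $\partial_i\ne0$ on $L(i)$. The group $H$ is $H_Q$ or $H_Q/\mu_2$. In the second case we regard $\FF$ as a family on $H_Q$, by first taking the even weight part of a module. The family kills $A_{t^{Q/\ell}}$, hence $\St_Q$. By \eqref{weight}, if $b<a-1$, then precomposing a bounded family with $A_{t^{\ell^b}}\ot-$ gives a bounded family. So $\FF$ does not kill $\St_{Q/\ell}$.

As $\FF$ kills $v^{\ot r}$, Proposition~\ref{sl2} yields $b<a$ with $r\lfloor m/\ell^b\rfloor\ge\ell^{a-b}-1$. Since $rm<Q$, equality holds. So $\ell^{a-b}\equiv1\pmod r$, and
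\[s\ \ge\ \tfrac1r(1-\ell^{b-a})\ \ge\ \tfrac1r(1-1/q)=j/q.\]
Also $s<1/r\le(j+1)/q$ and $q\le Q$, so $\lfloor mq/Q\rfloor=j$. If $j<\ell$, then $j$ is a digit of $m$, and $n\ge\dim L(m)>j$.
\end{proof}

\section{Deducing the vanishing line}\label{s:van}

In this section $k=\overline{\mathbb F}_\ell$. Let $\XX_N$ be the complex of strict polynomial functors \cite{FS} with $S^{N-rp}\ot(S^r)^{\ot p}$ in degree $p$. Its differential is the alternating sum of the multiplications of one factor $S^r$ into the first factor. Write $\Lambda^\lambda=\bigotimes_i\Lambda^{\lambda_i}$, and note that $\Hom(\Lambda^{(1^N)},\XX_N)=O_N$. Define, with $\min\emptyset=\infty$,
\begin{align*}
p(e)&=\min\{p\ :\ H_p\Hom(\Lambda^\lambda,\XX_{rp+e})\ne0\text{ for some }\lambda\},\\
c_n(N)&=\min\{p\ :\ H_p\big((T\ot\XX_N(k^n))^{\GL_n}\big)\ne0\text{ for some good }T\}.
\end{align*}

We use the following facts from \cite{Don}. The indecomposable summands of the $\Lambda^\lambda$ are the tilting functors $T_\nu$, indexed by partitions, and $T_\nu$ is a summand of $\Lambda^{\nu'}$, where $\nu'$ is the conjugate of $\nu$. If $\nu$ has at most $n$ parts, $T_\nu(k^n)$ is the indecomposable tilting module of highest weight $\nu$; otherwise it is zero. Tilting functors have no higher extensions with one another or into products of symmetric powers. Every bounded complex is quasi-isomorphic to a bounded complex of them with radical differentials.

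\begin{lemma}\label{rows}
Let $e\ge1$, $p=p(e)<\infty$ and $N=rp+e$. Then $p(e-1)\le p$. If $p-p(e-1)<n$, then $c_n(N)\le p$. If in addition $n<\ell$, then $H_p(O_N)\ne0$.
\end{lemma}

\begin{proof}
Suppose $H_p\Hom(\Lambda^m\ot\Lambda^\lambda,\XX_N)\ne0$ with $m\ge1$. By adjunction, this complex consists of the maps of bifunctors $\Lambda^m(V')\ot\Lambda^\lambda(V)\to\XX_N(V'\oplus V)$. Decompose each factor of the target by its degree in $V'$. Call the \emph{tail} of a summand the list of factors $S^r$ from the first one involving $V'$ onwards.

Filter by the length $i$ of the tail. The filtration is split in each degree, and its quotients are sums of complexes
\[\XX_{N-b-ri}(V)\ot S^b(V')\ot(\text{tail})[i].\]
Since $\Hom(\Lambda^a,S^a)=0$ for $a\ge2$, such a summand contributes only if $b\le1$ and every factor of the tail has degree at most $1$ in $V'$. Then $i\ge m-b$. Moreover, by adjunction again, $\Hom(\Lambda^\lambda,Z\ot S^a)$ is a sum of spaces $\Hom(\Lambda^{\bar\lambda},Z)$, naturally in $Z$. Hence $p(e-b)\le p-i$ for some such $b$ and $i$. This forces $b=1$, and
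\begin{equation}\label{parts} m\le p-p(e-1)+1.\end{equation}

In particular $p(\cdot)$ is non-decreasing, so $p$ is the lowest degree in which any $\Hom(\Lambda^\lambda,\XX_N)$ has homology. Replace $\XX_N$ by a tilting complex with radical differentials. The inclusion of a summand $T_\nu$ of its lowest term is not a boundary. That term is therefore in degree $p$, and \eqref{parts} applies to the parts of $\nu'$.

If $p-p(e-1)<n$, then $\nu$ has at most $n$ parts. So $T_\nu(k^n)$ is indecomposable, and the maps into it remain radical. Its inclusion is still not a boundary, and its dual is good. Thus $c_n(N)\le p$. If $n<\ell$, then $\Lambda^{\nu'}$ is a summand of $\Lambda^{(1^N)}$, which gives the last claim.
\end{proof}

\begin{proposition}\label{fixedn}
Fix $n$, and suppose $s=\liminf c_n(N)/N<1/r$.
\begin{enumerate}
\item We have $\ell\nmid r$ and $s\ge j/q$. If $j<\ell$, then $n>j$.
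\item The function $jN/q-c_n(N)$ is bounded above.
\end{enumerate}
\end{proposition}

\begin{proof}[End of the proof of Theorem~\ref{modl}, assuming Proposition~\ref{fixedn}]
Suppose $ne-p(e)$ is unbounded above. Whenever it reaches a new maximum, we have $p(e)-p(e-1)<n$. By Lemma~\ref{rows}, $\frac{n}{rn+1}N-c_n(N)$ is then unbounded above. The proposition excludes this for every $n$ if $\ell\mid r$, and for $n=j$ otherwise. For these $n$, Lemma~\ref{subadd} gives $e_\ell(N)\le N/(rn+1)+O(1)$. This proves both upper bounds.

Now let $\ell\ge j+2$. The lower bound $e_\ell(qe)\ge e$ and the monotonicity of $p(\cdot)$ give $p(e)\le je$. If $p(e)-p(e-1)<j$ held infinitely often, Lemma~\ref{rows} would give $\liminf c_j(N)/N\le j/q$, against Proposition~\ref{fixedn}(1). So the non-negative integers $je-p(e)$ are eventually non-increasing, hence eventually equal to a constant $c$. Lemma~\ref{rows} with $n=j+1$ gives $H_{p(e)}(O_{qe-rc})\ne0$ for large $e$. Therefore $e_\ell(N)=\lfloor(N+rc)/q\rfloor$ for large $N$.
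\end{proof}

\begin{proof}[Proof of Proposition~\ref{fixedn}]
Steps 1 to 3 turn the lowest homology groups into a bounded family, and prove (1). Steps 4 and 5 prove (2).

Let $P\supseteq B$ be the stabilizer of $\ker v$, and abbreviate $Y(m\epsilon_1)$ to $Y(m)$. We apply Beilinson's resolution of the diagonal to the projective space $G/P$ and to the tower of projective bundles $G/B$. It shows that every object of $\DD(P)$ is a finite iterated extension of cells $T(m)[d]$. It also gives a finite set $\Omega\subset\mathbb Z^n$, containing $0$, such that every object of $\DD(B)$ is a finite iterated extension of cells $T(\beta)[d]$ with $\beta\in\Omega$.

\smallskip\noindent\emph{Step 1: measuring the lowest homology.}
Choose a real function $u$ such that
\begin{equation}\label{u} u\le c_n,\ \text{ with equality infinitely often, and }\ u(N+1)-u(N)\to s.\end{equation}
To see that one exists, put $\gamma(N)=c_n(N)-sN$. For each $i\ge1$, let $x_i$ minimize $\gamma(N)+|N-x|/i$, where $x$ is taken far along a sequence with $\gamma(x)/x\to0$. We can then arrange that $x_i\ge i$, and
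\[u(N)=sN+\sup_i\big(\gamma(x_i)-|N-x_i|/i\big)\]
satisfies \eqref{u}. Steps 1 to 4 apply to any such $u$.

Call $u(N)-p$ the \emph{level} of $(N,p)$. Fix $s'\in(s,1/r)$, and define functors on $B$ by
\[\HH_{N,p}(Y)=H^{-p}\big(B,\ Y(N)\ot\TT(f)_{\le s'N}\big).\]
For fixed $m$ and $d$, Kempf's vanishing theorem gives
\[\HH_{N,p}(T(m)[d])=H_{p-d}\big((T\ot\XX_{N+m}(V))^G\big).\]
This holds for large $N$, uniformly in the good module $T$ and in $p$, as long as the level is bounded below. It also holds if the truncation is moved by one. Now $\HH_{N,p}(T\ot Y)=\HH_{N,p}(T\ot R\ind_B^PY)$, and $R\ind_B^PY$ is an iterated extension of such cells. So moving the truncation is harmless for any fixed $Y\in\DD(B)$. Using \eqref{null}, we get, in the same uniform sense,
\begin{equation}\label{stable}\HH_{N,p}(T\ot Y\ot f)=0,\qquad\HH_{N,p}(T\ot Y(1))\cong\HH_{N+1,p}(T\ot Y).\end{equation}

Put
\[b(Y)=\limsup_{N\to\infty}\ \sup\{u(N)-p\ :\ \HH_{N,p}(T\ot Y)\ne0\text{ for some good }T\}.\]
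Then $b(k)=0$, $b(Y)=b(R\ind_B^PY)$, and
\[b(Y\ot T(m)[d])\le b(Y)-sm-d.\]
The value of $b$ on an extension is at most its larger value on the two ends. In particular $b<+\infty$.

\smallskip\noindent\emph{Step 2: tangents.}
Call a homomorphism $\chi:\mathbb Z^n\to\mathbb R$ a \emph{tangent} if there are $Z_i\in\DD(B)$, with $b(Z_i)$ finite, such that
\[\limsup_i\big(b(Z_i(\mu))-b(Z_i)\big)\le-\chi(\mu)\qquad\text{for all }\mu.\]
Taking $\mu=\pm\epsilon_1$ shows that $\chi(\epsilon_1)=s$.

\emph{Claim. Let $\omega=\omega_\kappa$. Suppose that for infinitely many $m$ there is $Z\in\DD(P)$ with $b(Z(m\omega))$ finite and at least $b(Z)-C'$, where $C'$ is independent of $m$. Then some tangent has $\chi(\omega)\le0$.}

For such $m$ and $Z$, put $F(\mu)=\max_{\beta\in\Omega}b(Z(\mu+\beta))$. Express each $k(\beta\pm\epsilon_i)$ and each $R\ind_B^Pk(\beta)$ by cells as above. This gives a constant $C$, independent of $Z$, such that $F$ is $C$-Lipschitz and $F(0)\le b(Z)+C$. Set $\eta=m^{-1/3}$ and
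\[\Pi(\mu)=\eta\operatorname{dist}(\mu,[0,m\omega])^2-\eta\langle\mu,\omega\rangle,\]
where $[0,m\omega]$ is a segment in Euclidean space. Let $\mu_0$ maximize $F-\Pi$ on $\mathbb Z^n$.

On the half-space $\langle\mu,\omega\rangle\le0$, we have $F-\Pi\le F(0)+C^2m^{1/3}$. At $m\omega$, the value is at least $F(0)-C-C'+m^{2/3}$. So $\langle\mu_0,\omega\rangle>0$ for large $m$, which implies $\langle\nabla\Pi(\mu_0),\omega\rangle\ge-\eta|\omega|^2$. Maximality gives
\[F(\mu_0+\mu)-F(\mu_0)\le\langle\nabla\Pi(\mu_0),\mu\rangle+\eta|\mu|^2.\]
Taking $\mu=\pm\epsilon_i$ shows that $\nabla\Pi(\mu_0)$ stays bounded. Let $\chi$ be a limit point of $-\nabla\Pi(\mu_0)$. The objects $Z(\mu_0+\beta)$, with $\beta$ attaining $F(\mu_0)$, show that $\chi$ is a tangent. This proves the claim.

The claim applies to $\omega_n=\det$ and $Z=k$. So we can fix the least $\kappa\ge1$ for which some tangent $\chi$ has $\chi(\omega_\kappa)\le0$. Fix also $\chi$ and its objects $Z_i$.

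\smallskip\noindent\emph{Step 3: the family.}
Enumerate the countably many isomorphism classes of $\DD(B)$. Choose $N_i^0\ge i$ so large that the following holds for the first $i$ objects $Y$, all good $T$, and all $(N,p)$ with $N\ge N_i^0$ and level at least $b(Z_i)-i$:
\begin{itemize}
\item[-] the identities \eqref{stable} hold for $Z_i\ot Y$;
\item[-] if $\HH_{N,p}(T\ot Z_i\ot Y)\ne0$, then the level is at most $b(Z_i\ot Y)+1$.
\end{itemize}
Let $\FF$ consist of all the functors
\[h=\prod_ih_i\Big/\bigoplus_ih_i,\qquad h_i=\HH_{N_i,p_i}(T_i\ot Z_i\ot-),\]
where $i$ runs over an infinite set, $T_i$ is good, $N_i\ge N_i^0$, and $(N_i,p_i)$ has level at least $b(Z_i)-1$. They kill $f$. By the definition of $b$, some of them have $h(k)\neq0$, with the $N_i$ as large as we like. For good $T$,
\begin{equation}\label{dom}h(Y\ot T)\ne0\quad\Longrightarrow\quad\limsup_i\big(b(Z_i\ot Y)-b(Z_i)\big)\ge-2.\end{equation}
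So $\FF$ is bounded with respect to $\chi$, and Proposition~\ref{point}(2) proves (1).

\smallskip\noindent\emph{Step 4: the numbers $\chi(\epsilon_1),\dots,\chi(\epsilon_\kappa)$ are distinct.}
By Lemma~\ref{semistable}, $\chi(\omega_\kappa)=0$. Take the specialization $\FF'$ of Proposition~\ref{point}(1). Then $V_\kappa$ is an $\SL_2$-quotient of $V$, and the map $V\to\nabla(Qs)$ factors through it. As $\nabla(Qs)$ has distinct weights, it suffices to show that the image $I$ has dimension $\kappa$. Suppose its dimension is $\kappa'<\kappa$.

Let $Y_m=R\ind_B^Pk(m\omega_{\kappa'})$. This is the space of sections of $\mathcal O(m)$ on the Grassmannian of $\kappa'$-dimensional quotients through which $v$ factors. The map $g_m$ for $I$ factors through $Y_m$. So when $m$ is a large power of $\ell$, Lemma~\ref{semistable}(1) makes $(\det I)^m$ an $H$-summand of $Y_m$. As $\chi(\det I)=0$, we get $\hgt_{\FF'}(Y_m)\ge\hgt_{\FF'}(k)$. Hence $\hgt_\FF(Y_m)>-C$, with $C$ independent of $m$.

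By \eqref{dom}, there are $\mu$ and $d$ with $d+\chi(\mu)>-C$, and a large $i$, such that
\[b(Z_i(\mu)\ot Y_m)\ \ge\ b(Z_i)+d-3\ \ge\ b(Z_i(\mu))-C-4.\]
Put $Z=R\ind_B^P(Z_i(\mu))$. By the tensor identity, the left side is $b(Z(m\omega_{\kappa'}))$, and the right side is $b(Z)-C-4$. The claim of Step 2 now contradicts the minimality of $\kappa$.

\smallskip\noindent\emph{Step 5: excluding unbounded growth.}
Suppose that (2) fails. Then $s=j/q$. The least concave majorant $w$ of $sN-c_n(N)$ increases to infinity, and its increments tend to $0$. It is not eventually affine, so it meets $sN-c_n(N)$ infinitely often. We may therefore run the previous steps with $u(N)=sN-w(N)$.

Keep in $\FF$ only the functors for which $w(N_i)-w(N_i^0)\to\infty$. The family is still bounded. We claim that it has the following property.
\begin{itemize}
\item[$(*)$] If some member is non-zero on $Y$, then some member $h$ has $h(Y)\ne0$ and $h(Y\ot T(-mq)[mj])=0$ for all good $T$ and all $m\ge1$.
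\end{itemize}
Start from a member that is non-zero on $Y$, and keep the indices $i$ with $h_i(Y)\ne0$. Among the pairs $(N_i',p_i')=(N_i-mq,\,p_i-mj)$ with $m\ge0$ and $N_i'\ge N_i^0$, take the one with least $N_i'$ such that $\HH_{N_i',p_i'}(T_i'\ot Z_i\ot Y)\neq0$ for some good $T_i'$.

This raises the level by $w(N_i)-w(N_i')\ge0$. The increase is bounded, since $Y$ is built from characters and so $b(Z_i\ot Y)-b(Z_i)$ is bounded above. Thus $w(N_i')-w(N_i^0)\to\infty$, and also $N_i'-N_i^0\to\infty$. The new data define a member of $\FF$, which satisfies $(*)$ by \eqref{stable} and the minimality of $N_i'$.

Property $(*)$ survives the construction in Lemma~\ref{shrink}(2), by the tensor identity. It also survives the one in Lemma~\ref{shrink}(3), provided that $\chi(\alpha)\ne0$. Indeed, if $\chi(\alpha)>0$, the weight spaces of $\ind Y$ of degree below any bound have finite total dimension. By boundedness, there is then a finite-dimensional subcomplex $Y_0\subset\ind Y$ with $h'(Y\ot c)=h(Y_0\ot c)$ for all members $h$ and all cells $c$ of degree $0$. If $\chi(\alpha)<0$, there is likewise $Y_0\subset\ind(Y^*)$ with $h'(Y\ot c)=h(Y_0^*\ot c)^{**}$. The cells in $(*)$ have degree $0$, so we can apply $(*)$ to $Y_0$ or $Y_0^*$.

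By Step 4, the off-diagonal matrix entries of $V_\kappa$ have weights of non-zero degree. We use Lemma~\ref{shrink}(3) on powers of these entries, and then Lemma~\ref{shrink}(2) as long as possible on the image of the group in $\GL(V_\kappa)$. This produces a bounded family $\FF'$ satisfying $(*)$ on a group $H=\mathbb T\ltimes U$. The image $\bar U$ of $U$ in $\GL(V_\kappa)$ is infinitesimal, and $\FF'$ kills $A_t$ for every additive function $t$ on $\bar U$ with $t^\ell=0$.

Let $\mathcal L\subseteq\mathbb Q^n$ be the span of the weights of these $t$. Every non-zero matrix entry of $\bar U$ has weight in $\mathcal L$. Otherwise, a counterexample closest to the diagonal would be additive, as each other term of its coproduct has a factor of weight outside $\mathcal L$. Its last non-zero $\ell^b$-th power would then be one of the $t$.

Hence the weight spaces of $V_\kappa$ with weights in $\epsilon_1+\mathcal L$ form an $H$-summand $V'$, of dimension $\kappa'\ge1$ and determinant $\mu$ say. Lemma~\ref{semistable}, applied to $V'$ and to its complement, gives $\chi(\mu)=0$. We have $\mu-\kappa'\epsilon_1\in\mathcal L$, and the morphisms $y_t$ act invertibly and preserve degrees. So there is $M_0$ such that, for every positive multiple $M$ of $M_0$, every $h\in\FF'$ and every $Y$,
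\[h(Y(-M\mu))\cong h(Y(-mq)[mj]),\qquad m=M\kappa'/q.\]
By $(*)$, we can choose $h\in\FF'$ and a cell $c$ of degree greater than $\hgt_{\FF'}(k)-1$ with
\begin{equation}\label{end}h(c)\ne0,\qquad h(c\ot T(-M\mu))=0\quad\text{for all good $T$ and all such $M$}.\end{equation}

Let $C_1,C_2,\dots$ list the cones of the maps $\nabla(M\omega_{\kappa'})(-M\mu)\to k$ given by $g_M$, each one appearing infinitely often. Put
\[h_\infty(Y)=\operatorname{colim}_i h(c\ot C_1\ot\dots\ot C_i\ot Y).\]
This functor kills all these $g_M$. Each product $C_1\ot\dots\ot C_i$ is built from one copy of $k$ and cells of degree at least $1$. So $h_\infty$ vanishes on cells of large degree. For the same reason, and by \eqref{end}, all the transition maps are injective when $Y=k$. Thus $h_\infty(k)\ne0$, and $\{h_\infty\}$ is a bounded family. This contradicts Lemma~\ref{semistable}(2).
\end{proof}

\section{Tupling and fast stabilization}\label{s:stab}

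We return to the notation of Theorem~\ref{main}. Let $(\mathcal C,\oplus,0)$ be a symmetric monoidal category whose unit is initial. Assume it is locally homogeneous and locally standard at $(a,x)$ in the sense of \cite{RWW}. Let $W_n(a,x)$ be the destabilization complex, with $p$-simplices $\Hom(x^{\oplus p+1},a\oplus x^{\oplus n})$, and let $S_n(a,x)$ be its underlying simplicial complex.

\begin{proposition}\label{stab}
Let $k\ge1$ and $c$ be integers such that $S_n(a,x)$ is $\lfloor\frac{n-c}k\rfloor$-connected for every $n$. Then $S_n(a,x^{\oplus r})$ is wCM of dimension
\[d=\nu_r\Big(\Big\lfloor\frac{nr-c}k\Big\rfloor+1\Big)=\frac{q-1}{qk}\,n+O(1),\]
and $W_n(a,x^{\oplus r})$ is $(d-1)$-connected. Here $\nu_r$ is taken to be $-1$ on negative integers.
\end{proposition}

\begin{proof}
We follow \cite[Sec~4]{LSW}. The complex $S_{nr}(a,x)$ is wCM of dimension $\lfloor\frac{nr-c}k\rfloor+1$ by \cite[Prop~2.9, Cor~2.13]{RWW}. So its $r$-tupling is wCM of dimension $d$ by Theorem~\ref{main}. By \cite[Prop~4.5]{LSW}, $S_n(a,x^{\oplus r})$ is a complete join over this $r$-tupling, and complete joins inherit the wCM property \cite[Prop~3.5]{HW}. Finally, $W_n(a,x^{\oplus r})$ consists of all orderings of the simplices of $S_n(a,x^{\oplus r})$, so it is $(d-1)$-connected by \cite[Prop~2.9, Prop~2.14]{RWW}.
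\end{proof}

\begin{remark}[Sharpness for symmetric groups]
In FI with $a=\emptyset$ and $x=[1]$, we have $k=1$, so the proposition gives $W_n(\emptyset,[r])$ the connectivity slope $1-1/q$. Suppose these complexes were $(\theta n-C)$-connected for all $n$, with $1-1/q<\theta\le1$. The same would hold for their retracts $M_{rn}$. The links in $M_{rn}$ are the complexes $M_{r(n-i)}$, so $M_{rn}$ would be wCM of dimension $\theta n-O(1)$. This contradicts Theorem~\ref{main}(2).
\end{remark}

\end{document}
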